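\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\title[Exponential distortion and the Cannon--Thurston map]{Exponential distortion and the Cannon--Thurston map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:A}}
\newtheorem*{theoremB}{Theorem~\ref{thm:B}}
\newtheorem*{theoremC}{Theorem~\ref{thm:C}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We construct a word-hyperbolic group $G$ and a finitely generated free subgroup $H\le G$ such that $H$ is exponentially distorted and there is no Cannon--Thurston map $\partial H\to\partial G$. This answers a question of Baker and Riley, whose example is doubly exponentially distorted. The growth rate is optimal, because subexponentially distorted subgroups are quasiconvex. The obstruction is a conical limit point which would have two preimages. As applications, we show that $H$ can be replaced by any non-elementary torsion-free hyperbolic group, and that the map can fail to exist for every superadditive distortion function which is at least exponential.
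\end{abstract}

\maketitle

\section{Introduction}

Let $H\le G$ be word-hyperbolic groups. If $H$ is quasiconvex, then the inclusion extends to an embedding of $\partial H$ in $\partial G$. Cannon and Thurston~\cite{CT} discovered that a continuous extension can also exist for a distorted subgroup, namely the fiber group of a closed hyperbolic $3$-manifold which fibers over the circle. Their example is the source of the following terminology.

\begin{defn}\label{d:CT}
A \emph{Cannon--Thurston map} for a pair $H\le G$ of non-elementary hyperbolic groups is a continuous $H$-equivariant map $i\colon\partial H\to\partial G$.
\end{defn}

Such a map always extends the inclusion continuously; see Proposition~\ref{p:JKLO}. Mitra proved that it exists when $H$ is normal in $G$~\cite{M1}, and when $H$ is a vertex group in a splitting of $G$ as a finite graph of hyperbolic groups with quasi-isometrically embedded edge groups~\cite{M2}. In these cases the map is uniformly finite-to-one, by recent work of Bhattacharyya, Halder, Lazarovich and Mj~\cite{BHLM}. The first pair with no Cannon--Thurston map was found by Baker and Riley~\cite{BR1}. Matsuda and Oguni~\cite{MO} used it to produce such a pair for every non-elementary $H$, and Halder, Mj and Sardar~\cite{HMS} simplified it and gave further families. For a related example acting on real hyperbolic space, see Dular~\cite{Dul}.

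It is natural to compare these results with the \emph{distortion function}
\[
\Dist_H^G(n)=\max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}.
\]
Large distortion does not prevent the map from existing: Baker and Riley~\cite{BR2} obtained Cannon--Thurston maps for subgroups with Ackermannian distortion. Small distortion does force it to exist, since a subgroup of subexponential distortion is quasiconvex by a theorem of Gromov and I.~Kapovich~\cite[Proposition~2.6]{Ka01}. The borderline case is exponential distortion. It is also the classical case, because the subgroups in the theorems of Cannon--Thurston and of Mitra are all at most exponentially distorted. The subgroup in~\cite{BR1}, on the other hand, is doubly exponentially distorted. Baker and Riley~\cite{BR1} asked whether the Cannon--Thurston map can fail to exist for an exponentially distorted subgroup. To our knowledge, no example with less than doubly exponential distortion has been known.

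Our main result answers their question.

\begin{theor}\label{thm:A}
There exist a finitely presented $C'(1/12)$ small cancellation group $G$ and a finitely generated non-abelian free subgroup $H\le G$ such that $\Dist_H^G(n)\simeq 2^n$ and there is no Cannon--Thurston map $\partial H\to\partial G$.
\end{theor}

The relations $\simeq$ and $\preceq$ are recalled in Section~\ref{s:dist}. Once the exponential case is available, the failure can be combined with any larger distortion function. Call $f\colon\mathbb N\to(0,\infty)$ \emph{superadditive} if $f(m)+f(n)\le f(m+n)$ for all $m,n\ge1$.

\begin{theor}\label{thm:B}
Let $f$ be superadditive with $2^n\preceq f$. Suppose that $\Dist_{H'}^{G'}\simeq f$ for some pair of hyperbolic groups $H'\le G'$. Then there is a pair of non-elementary hyperbolic groups $H_1\le G_1$ with $\Dist_{H_1}^{G_1}\simeq f$ and with no Cannon--Thurston map. If $H'$ is free, then $H_1$ can be taken to be free.
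\end{theor}

The isomorphism type of the subgroup can be prescribed as well.

\begin{theor}\label{thm:C}
Let $\Lambda$ be a non-elementary torsion-free hyperbolic group. Let $f(n)=2^n$ or, more generally, let $f$ be as in Theorem~\ref{thm:B} with $H'$ free. Then $\Lambda$ embeds in a hyperbolic group $\Gamma$ so that $\Dist_\Lambda^\Gamma\simeq f$ and there is no Cannon--Thurston map $\partial\Lambda\to\partial\Gamma$.
\end{theor}

Thus closed hyperbolic surface groups and the free group of rank two occur as exponentially distorted subgroups without a Cannon--Thurston map. By the work of Dani and Riley~\cite{DR}, Theorem~\ref{thm:C} also applies to $f(n)=\exp^k(n^{p/q})$ for all integers $k\ge1$ and $p>q>0$, where $\exp^k$ is the $k$-fold iterated exponential.

Theorem~\ref{thm:A} has a consequence for linear representations. Write $\sigma_1\ge\sigma_2\ge\cdots$ for the singular values of a matrix. Gu\'eritaud, Guichard, Kassel and Wienhard~\cite[Theorem~1.1]{GGKW} construct a boundary map for a representation $\rho$ of a hyperbolic group under the hypothesis $\log(\sigma_1/\sigma_2)(\rho(h))\ge 2\log|h|-C$. A logarithmic lower bound with an unspecified coefficient is not enough.

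\begin{cor}
There exist a finitely generated free group $H$, a representation $\rho\colon H\to \mathrm{SL}_d(\mathbb R)$ and constants $\kappa,C>0$ with the following properties. Every $h\ne1$ has proximal image and satisfies $\log(\sigma_1/\sigma_2)(\rho(h))\ge\kappa\log|h|_H-C$. No continuous map $\partial H\to\mathbb P(\mathbb R^d)$ sends the attracting fixed point of each $h\ne1$ to the attracting line of $\rho(h)$.
\end{cor}

\begin{proof}
Take $H\le G$ from Theorem~\ref{thm:A}. The group $G$ acts properly and cocompactly on a CAT(0) cube complex~\cite{Wi}, so it has a $1$-Anosov representation $\rho$~\cite{DFWZ}. Then $\log(\sigma_1/\sigma_2)(\rho(g))$ is bounded below by an increasing affine function of $|g|_G$. Elements of infinite order have proximal image, and there is an equivariant embedding $\xi\colon\partial G\to\mathbb P(\mathbb R^d)$ taking attracting fixed points to attracting lines. Exponential distortion now gives the inequality for $\rho|_H$. Attracting fixed points are dense in $\partial H$, so a map $\eta$ as in the statement would be equivariant and would take values in $\xi(\partial G)$. Then $\xi^{-1}\circ\eta$ would be a Cannon--Thurston map.
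\end{proof}

The proof of Theorem~\ref{thm:A} starts from the characterization of conical limit points by Jeon, Kapovich, Leininger and Ohshika~\cite{JKLO}. It implies that a conical limit point has only one preimage under a Cannon--Thurston map. (This part of the characterization also follows from work of Gerasimov~\cite{Ger}, and it was used as a criterion for non-existence in~\cite{HMS}.) It therefore suffices to find a free product $H=\langle b\rangle*K$ in which a sequence of elements of $K$ converges in $G$ to a fixed point of $b$.

As in~\cite{BR1}, we let $b$ act on a free group $F(c_1,c_2)$ by a substitution, so that prefixes of an infinite word in $c_1,c_2$ converge to a fixed point of $b$. We also use long small cancellation words in the manner of Rips~\cite{Ri}. The difficulty is to keep these prefixes close to $K$ at a low cost. In~\cite{BR1} a prefix of length $n$ is used to conjugate a generator of $K$. This gives an element of $H$-length exponential in $n$ and $G$-length $O(\log n)$, which accounts for the second exponential. Our substitution has constant length $\ell$, so that its fixed word is an automatic sequence in the sense of Cobham~\cite{Cob}. We add one generator for each digit in base $\ell$, and we return from the $n$th letter of the word to the base point by erasing the digits of $n$ one at a time. This takes $O(\log n)$ steps, and the resulting elements of $H$ have length polynomial in $n$.

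\section{Definitions and basic facts}

We refer to~\cite{BH} for hyperbolic groups and their boundaries. The fixed points of an element $b$ of infinite order are denoted $b^{\pm\infty}$.

\subsection{Distortion}\label{s:dist}
For non-decreasing functions we write $f\preceq g$ if there is $C$ such that $f(n)\le Cg(Cn+C)+Cn+C$ for all $n$. We write $f\simeq g$ if $f\preceq g$ and $g\preceq f$. Up to $\simeq$, the function $\Dist_H^G$ does not depend on the finite generating sets. The subgroup is \emph{undistorted} if $\Dist_H^G(n)\preceq n$. An undistorted inclusion of hyperbolic groups extends to a topological embedding $H\cup\partial H\to G\cup\partial G$.

\subsection{Conical limit points}

Let $H\le G$ be non-elementary hyperbolic groups. A point $z\in\partial G$ is a \emph{conical limit point} of $H$ if there are distinct $h_n\in H$ and distinct points $z_\pm\in\partial G$ such that $h_nz\to z_+$, while $h_n\to z_-$ locally uniformly on $\partial G\setminus\{z\}$. Both fixed points of an infinite order element $b\in H$ are conical, as one sees by taking $h_n=b^{\pm n}$.

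\begin{prop}[{\cite[Proposition~2.12 and Theorem~A(2)]{JKLO}}]\label{p:JKLO}
Suppose that $i\colon\partial H\to\partial G$ is a Cannon--Thurston map. Then:
\begin{enumerate}
\item The inclusion and $i$ together define a continuous map $H\cup\partial H\to G\cup\partial G$.
\item If $|i^{-1}(z)|>1$, then $z$ is not a conical limit point of $H$.
\end{enumerate}
\end{prop}

\begin{defn}[Obstruction]
An \emph{obstruction} for $H\le G$ consists of an element $b\in H$ of infinite order and a sequence $(h_n)$ in $H$ with two properties. In $G\cup\partial G$ the sequence converges to $b^{-\infty}$, and in $H\cup\partial H$ it converges to a point $y\in\partial H$ other than $b^{-\infty}$.
\end{defn}

\begin{lem}\label{l:obstruction}
Suppose that $H\le G$ has an obstruction. Then:
\begin{enumerate}
\item There is no Cannon--Thurston map $\partial H\to\partial G$.
\item Let $H_1\le G_1$ be hyperbolic groups such that $G$ is an undistorted subgroup of $G_1$ and $H$ is an undistorted subgroup of $H_1$. Then $H_1\le G_1$ has an obstruction.
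\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $i$ exists. Apply part (1) of Proposition~\ref{p:JKLO} to the sequences $(h_n)$ and $(b^{-n})$. It shows that $i$ takes the two distinct points $y,b^{-\infty}\in\partial H$ to $b^{-\infty}\in\partial G$. This point is conical, which contradicts part (2) of that proposition. For the second assertion, the same $b$ and $(h_n)$ serve, because the compactifications of $G$ and $H$ embed in those of $G_1$ and $H_1$.
\end{proof}

\subsection{Small cancellation and labelled complexes}

Let $G=\langle S\mid\mathcal R\rangle$ be a finite presentation with cyclically reduced relators, and let $\mathcal R^*$ be the set of cyclic permutations of the relators and their inverses. The presentation is $C'(1/12)$ if every common prefix of two distinct words $R,R'\in\mathcal R^*$ has length less than $|R|/12$. In this case $G$ is hyperbolic, and Greendlinger's lemma takes the following form.

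\begin{prop}[{\cite[Theorem~V.4.4]{LS}}]\label{p:Green}
In a $C'(1/12)$ presentation, every non-empty reduced word representing $1$ has a subword $s$ which is a prefix of some $R\in\mathcal R^*$ with $|s|>\frac34|R|$.
\end{prop}

\begin{defn}[Folded and full complexes]
A \emph{labelled complex} is a connected $2$-complex $Y$, possibly infinite, whose edges are oriented and labelled by $S$ and whose $2$-cells are attached along closed paths labelled by relators. It is \emph{folded} if two distinct edges with the same label never have the same initial vertex or the same terminal vertex. It is \emph{full} if the following holds whenever $s$ is a prefix of $R\in\mathcal R^*$ with $|s|>|R|/4$: every path labelled $s$ is an initial segment of a closed path labelled $R$ which runs once around a $2$-cell.
\end{defn}

In a folded complex, two paths with the same label which are at the same vertex at the same time must coincide. Reading labels defines a homomorphism $\pi_1(Y,o)\to G$ for each vertex $o$. The next lemma is a version of a standard local convexity argument; compare McCammond and Wise~\cite{MW}.

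\begin{lem}\label{l:convex}
Suppose that the presentation is $C'(1/12)$ and that $Y$ is folded and full. Let $p$ be a path in $Y$, and let $w$ be a geodesic word which is equal in $G$ to the label of $p$. Then $w$ labels a path homotopic to $p$ relative to its endpoints.
\end{lem}

\begin{proof}
We use induction on $|w|$. We may assume that $p$ is shortest in its homotopy class. Its label $v$ is then reduced, since $Y$ is folded. If $v$ and $w$ are both empty, there is nothing to prove. Suppose that $w=w'a$, where $a$ is a letter, and that an edge $e$ labelled $a^{-1}$ leaves the terminal vertex of $p$. Then the conclusion follows by applying the inductive hypothesis to $pe$ and $w'$.

We show that no other case occurs. In any other case $vw^{-1}$ is non-empty and reduced, so it has a subword $s$ as in Proposition~\ref{p:Green}. Write $s=s_1s_2$, where $s_1$ is the part lying in $v$ and $s_2$ is the part lying in $w^{-1}$. Since $w$ is geodesic, $|s_2|\le|R|/2$, and hence $|s_1|>|R|/4$. By fullness, the subpath of $p$ labelled $s_1$ is an initial segment of the boundary path of a $2$-cell, labelled $R$. If $s_2$ is non-empty, then this subpath ends at the terminal vertex of $p$ and the next edge of the $2$-cell is labelled $a^{-1}$. That case has been excluded. If $s_2$ is empty, then $|s_1|>|R|/2$ and $p$ can be shortened across the $2$-cell, which is also a contradiction.
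\end{proof}

\begin{cor}\label{c:convex}
Suppose that the presentation is $C'(1/12)$.
\begin{enumerate}
\item If $Y$ is folded and full, then $\pi_1(Y,o)\to G$ is injective. Every element $h$ of its image is represented by a closed path at $o$ of length $|h|_G$.
\item A reduced word is geodesic if none of its subwords is a prefix $s$ of a word $R\in\mathcal R^*$ with $|s|>|R|/4$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma~\ref{l:convex} to closed paths. For (2), apply it to a subdivided segment labelled by the given word, with no $2$-cells.
\end{proof}

\section{The ambient group}

Call a list of positive words of common length $T$ in two letters \emph{non-repeating} if no word of length at least $T/100$ occurs twice in the list, either in different words or at different positions of the same word. For each $N$, non-repeating lists of $N$ words exist for all large $T$. Indeed, put $m=\lfloor T/100\rfloor$ and take $T$ so large that $2^m\ge NT$. A binary de Bruijn word of order $m$ has length at least $2^m$ and contains each word of length $m$ exactly once. Now cut $N$ consecutive blocks of length $T$ from it.

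\begin{conv}
Fix a non-repeating list $\Theta_1,\Theta_2$ of words of length $\ell\ge1000$ in the letters $c_1,c_2$. Exchanging the letters if necessary, we assume that $\Theta_1$ begins with $c_1$. Write
\[
\Theta_i=c_{\theta(i,0)}\,c_{\theta(i,1)}\cdots c_{\theta(i,\ell-1)} .
\]
Next fix a non-repeating list of $3\ell$ words $D_r,E_r,W_r$, where $0\le r<\ell$, of length $L\ge1000$ in two letters.
\end{conv}

The group $G$ has generators
\[
b,\qquad c_1,c_2,\qquad d_1,e_1,\qquad d_2,e_2,\qquad u_0,\dots,u_{\ell-1}.
\]
Its relations are the following, where $i\in\{1,2\}$, $0\le r<\ell$ and $j=\theta(i,r)$:
\begin{align}
b^{-1}c_i\,b&=\Theta_i, \label{r:b}\\
u_r\,d_j\,u_r^{-1}&=D_r(d_i,e_i), \label{r:d}\\
u_r\,e_j\,u_r^{-1}&=E_r(d_i,e_i), \label{r:e}\\
u_r\,c_j\,u_{r+1}^{-1}&=W_r(d_i,e_i) &&\text{if } r<\ell-1, \label{r:c}\\
u_r\,c_j\,u_0^{-1}c_i^{-1}&=W_r(d_i,e_i) &&\text{if } r=\ell-1. \label{r:carry}
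\end{align}
Relations \eqref{r:c} and \eqref{r:carry} imitate the addition of $1$ to the last digit of a number, without and with a carry.

We call the left side of a relation its \emph{head} and the right side its \emph{tail}. The corresponding relator is the head followed by the inverse of the tail, and it is cyclically reduced. A head has length at most $4$. A tail is a positive word in one of the three \emph{tail alphabets} $\{c_1,c_2\}$, $\{d_1,e_1\}$, $\{d_2,e_2\}$. Its length is $\ell$ for the first alphabet and $L$ for the other two. The tails over each alphabet form a non-repeating list.

\begin{lem}\label{l:tail}
Let $R\in\mathcal R^*$ come from a relation with tail of length $T$. Then every prefix $s$ of $R$ with $|s|\ge|R|/12$ contains a segment of the tail, or of its inverse, of length at least $T/30$.
\end{lem}

\begin{proof}
Apart from at most $4$ letters of the head, $s$ consists of at most two such segments. One of them has length at least $(T/12-4)/2$, which exceeds $T/30$ because $T\ge1000$.
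\end{proof}

\begin{prop}\label{p:sc}
The presentation \eqref{r:b}--\eqref{r:carry} is $C'(1/12)$. In particular, $G$ is hyperbolic.
\end{prop}

\begin{proof}
Let $s$ be a common prefix of $R,R'\in\mathcal R^*$ with $|s|\ge|R|/12$, and let $q$ be the subword of $s$ given by Lemma~\ref{l:tail}. In a cyclic relator, two adjacent letters from the same tail alphabet occur only within the tail. The occurrence of $q$ in $R'$ therefore lies in a tail over the same alphabet, or in the inverse of one. Tails are positive, so the signs agree. Since $|q|\ge T/100$, the two occurrences of $q$ are at the same position of the same tail. Hence $R=R'$.
\end{proof}

\section{The free subgroup}

Define a sequence $x_0,x_1,\dots$ in $\{1,2\}$ by
\[
x_0=1,\qquad x_{\ell m+r}=\theta(x_m,r)\quad(m\ge0,\ 0\le r<\ell).
\]
This is consistent because $\theta(1,0)=1$. The infinite word $c_{x_0}c_{x_1}\cdots$ is the concatenation of the \emph{blocks} $\Theta_{x_0},\Theta_{x_1},\dots$, where the $m$th block starts at position $\ell m$.

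\begin{defn}[The complex $Y$]
The vertices of $Y$ are the integers $n\ge0$. The edges are:
\begin{enumerate}
\item for each $n\ge0$, an edge $n\to n+1$ labelled $c_{x_n}$ and an edge $n\to\ell n$ labelled $b$;
\item for each $n\ge1$ and $0\le r<\ell$, an edge $n\to\ell n+r$ labelled $u_r$;
\item for each $n\ge1$, two loops at $n$ labelled $d_{x_n}$ and $e_{x_n}$.
\end{enumerate}
For each $m\ge0$, the two sides of \eqref{r:b} with $i=x_m$ label paths from $\ell m$ to $\ell(m+1)$, and we attach a $2$-cell between them. For each $m\ge1$, both sides of each of the relations \eqref{r:d}--\eqref{r:carry} with $i=x_m$ label closed paths at $m$, and we attach one $2$-cell for each of these relations.
\end{defn}

For instance, the head of \eqref{r:carry} labels the path through $m$, $\ell m+\ell-1$, $\ell(m+1)$, $m+1$, $m$. The complex $Y$ is folded, since the maps $n\mapsto n+1$ and $n\mapsto\ell n+r$ are injective.

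\begin{lem}\label{l:full}
The complex $Y$ is full.
\end{lem}

\begin{proof}
Let $p$ be a path labelled by a prefix $s$ of $R\in\mathcal R^*$ with $|s|>|R|/4$. Let $q$ be the subword of $s$ given by Lemma~\ref{l:tail}, and let $p'$ be the corresponding subpath. Since $Y$ is folded, it suffices to find a $2$-cell for the same relation whose boundary passes through an edge of $p'$ at the position prescribed by $R$.

Suppose first that the tail is a word in $d_i,e_i$. Then $p'$ consists of loops at a single vertex $m$, with $m\ge1$ and $x_m=i$. The $2$-cell attached at $m$ for this relation is the required one, as its entire tail is read on those loops.

Suppose next that the tail is $\Theta_i$. Then $p'$, or its reverse, determines an occurrence in $c_{x_0}c_{x_1}\cdots$ of a subword of $\Theta_i$ of length between $\ell/30$ and $\ell$. This occurrence meets at most two blocks, so at least $\ell/60$ of its letters lie in a single block $\Theta_{x_m}$. The list $\Theta_1,\Theta_2$ is non-repeating. Hence $x_m=i$, and these letters have the same position in the block as they have in the tail of $R$. The $2$-cell for \eqref{r:b} with index $m$ is therefore the required one.
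\end{proof}

By Corollary~\ref{c:convex}, we may identify $\pi_1(Y,0)$ with a subgroup $H$ of $G$.

The $u_r$-edges, together with the edges $n\to n+1$ labelled $c_{x_n}$ for $0\le n\le\ell-2$, form a spanning tree of $Y$. Indeed, each $n\ge\ell$ receives exactly one $u_r$-edge, which comes from $\lfloor n/\ell\rfloor\ge1$, and smaller vertices receive none. Using this tree, let $\beta_n,\gamma_n,\delta_n,\eps_n\in H$ be the elements defined by the edges with initial vertex $n$ and labels $b,c_{x_n},d_{x_n},e_{x_n}$ respectively. Thus $\beta_0=b$, and $\gamma_n=1$ for $n\le\ell-2$.

\begin{prop}\label{p:free}
The group $H$ is free of rank $2\ell$, with basis
\[
b,\quad \gamma_{\ell-1},\quad \delta_1,\dots,\delta_{\ell-1},\quad \eps_1,\dots,\eps_{\ell-1}.
\]
Let $K$ be the subgroup generated by the basis elements other than $b$. Then $H=\langle b\rangle*K$, and $\gamma_n\in K$ for all $n\ge0$.
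\end{prop}

\begin{proof}
The $2$-cells of $Y$ give the following defining relations, where $m\ge1$ and $n\ge0$:
\begin{align}
\delta_{\ell m+r}&=D_r(\delta_m,\eps_m),\qquad \eps_{\ell m+r}=E_r(\delta_m,\eps_m) &&(0\le r<\ell), \label{h:de}\\
\gamma_{\ell m+r}&=W_r(\delta_m,\eps_m) &&(0\le r<\ell-1), \label{h:c}\\
\gamma_{\ell m+\ell-1}&=W_{\ell-1}(\delta_m,\eps_m)\,\gamma_m, \label{h:carry}\\
\beta_{n+1}&=\gamma_n^{-1}\beta_n\,\gamma_{\ell n}\gamma_{\ell n+1}\cdots\gamma_{\ell n+\ell-1}. \label{h:b}
\end{align}
Each of $\delta_n,\eps_n,\gamma_n$ with $n\ge\ell$, and each $\beta_n$ with $n\ge1$, is the left side of exactly one of these relations. No other generator is a left side. Relations \eqref{h:de} express $\delta_n,\eps_n$ in terms of $\delta$'s and $\eps$'s of smaller index. Relations \eqref{h:c} and \eqref{h:carry} express $\gamma_n$ in terms of $\delta$'s, $\eps$'s and $\gamma$'s of smaller index. Relation \eqref{h:b} expresses $\beta_{n+1}$ in terms of $\beta_n$ and $\gamma$'s. So the left sides can be eliminated recursively, which leaves the listed generators and no relations. The resulting expressions for the $\gamma_n$ do not involve $b$.
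\end{proof}

\section{Distortion and the boundary}

In this section, lengths in $H$ are measured in the basis of Proposition~\ref{p:free}. We prove the first theorem of the introduction.

\begin{theoremA}
There exist a finitely presented $C'(1/12)$ small cancellation group $G$ and a finitely generated non-abelian free subgroup $H\le G$ such that $\Dist_H^G(n)\simeq 2^n$ and there is no Cannon--Thurston map $\partial H\to\partial G$.
\end{theoremA}

The upper bound on distortion rests on the next lemma. Although it takes $n$ applications of \eqref{h:b} to compute $\beta_n$, each of them uses the preceding $\beta$ only once. The lengths therefore add instead of multiplying.

\begin{lem}\label{l:length}
If $k\ge1$ and $n<\ell^k$, then each of the elements $\beta_n,\gamma_n,\delta_n,\eps_n$ which is defined has length at most $(\ell L)^{k+1}$ in $H$.
\end{lem}

\begin{proof}
We first show by induction on $k$ that, for $n<\ell^k$,
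\[
|\delta_n|_H,\ |\eps_n|_H\le L^{k-1},\qquad |\gamma_n|_H\le 2L^{k-1}.
\]
This is clear for $n<\ell$. Otherwise $n=\ell m+r$ with $1\le m<\ell^{k-1}$. The first bounds then follow from \eqref{h:de}, while \eqref{h:c} and \eqref{h:carry} give $|\gamma_n|_H\le L\cdot L^{k-2}+2L^{k-2}\le2L^{k-1}$.

Iterating \eqref{h:b}, we obtain
\[
\beta_n=(\gamma_0\cdots\gamma_{n-1})^{-1}\;b\;(\gamma_0\cdots\gamma_{\ell n-1}).
\]
This expression has at most $2\ell^{k+1}$ factors $\gamma_j^{\pm1}$, each with $j<\ell^{k+1}$. Hence $|\beta_n|_H\le1+4\ell^{k+1}L^k\le(\ell L)^{k+1}$.
\end{proof}

\begin{prop}\label{p:dist}
We have $\Dist_H^G(n)\simeq2^n$.
\end{prop}

\begin{proof}
Let $h\in H$ with $|h|_G=k\ge1$. By Corollary~\ref{c:convex}, $h$ is represented by a closed path of length $k$ at the vertex $0$. Every neighbor of a vertex less than $\ell^j$ is less than $\ell^{j+1}$, so all vertices of this path are less than $\ell^k$. Lemma~\ref{l:length} gives $|h|_H\le k(\ell L)^{k+1}$.

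For the lower bound, note that the path from $0$ labelled $c_1u_0^n$ lies in the spanning tree and ends at $\ell^n$. Therefore $\delta_{\ell^n}=c_1u_0^n\,d_j\,u_0^{-n}c_1^{-1}$, where $j=x_{\ell^n}$, and $|\delta_{\ell^n}|_G\le2n+3$. By \eqref{h:de}, this element is a positive word of length $L^n$ in the basis elements $\delta_1,\eps_1$. Thus $\Dist_H^G(2n+3)\ge L^n$.
\end{proof}

\begin{prop}\label{p:obstruction}
The pair $H\le G$ has an obstruction.
\end{prop}

\begin{proof}
Put $h_n=\gamma_0\gamma_1\cdots\gamma_{\ell^n-1}$, which lies in $K$ by Proposition~\ref{p:free}. It is represented by the closed path which goes from $0$ to $\ell^n$ along the $c$-edges and returns through the spanning tree. By \eqref{r:b} and the definition of $(x_n)$, we have $c_{x_0}\cdots c_{x_{\ell^n-1}}=b^{-n}c_1b^n$ in $G$. Hence
\[
h_n=b^{-n}\,c_1\,b^{n}\,u_0^{-n}\,c_1^{-1}.
\]
The word on the right is reduced, and only two of its letters belong to tail alphabets. By Lemma~\ref{l:tail} and part (2) of Corollary~\ref{c:convex}, it is geodesic. So a geodesic in $G$ from $1$ to $h_n$ passes through $b^{-n}$, and $h_n\to b^{-\infty}$ in $G\cup\partial G$.

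The elements $h_n$ are distinct, so a subsequence converges in $H\cup\partial H$ to a point $y\in\partial K$. The infinite reduced word representing $y$ does not contain $b^{\pm1}$. Therefore $y\ne b^{-\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The group $G$ is $C'(1/12)$ by Proposition~\ref{p:sc}. The subgroup $H$ is free by Proposition~\ref{p:free} and exponentially distorted by Proposition~\ref{p:dist}. By Proposition~\ref{p:obstruction} and Lemma~\ref{l:obstruction}, there is no Cannon--Thurston map.
\end{proof}

\section{Other distortion functions and other subgroups}

We keep the notation $H\le G$ for the pair constructed above. The use of amalgams to change the subgroup follows Matsuda--Oguni~\cite{MO} and Dani--Riley~\cite{DR}.

\begin{theoremB}
Let $f$ be superadditive with $2^n\preceq f$. Suppose that $\Dist_{H'}^{G'}\simeq f$ for some pair of hyperbolic groups $H'\le G'$. Then there is a pair of non-elementary hyperbolic groups $H_1\le G_1$ with $\Dist_{H_1}^{G_1}\simeq f$ and with no Cannon--Thurston map. If $H'$ is free, then $H_1$ can be taken to be free.
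\end{theoremB}

\begin{proof}
Put $G_1=G*G'$ and $H_1=H*H'$, each generated by the union of the generating sets of its factors. These groups are hyperbolic, and their factors are isometrically embedded. By Lemma~\ref{l:obstruction}, the pair $H_1\le G_1$ has an obstruction and hence no Cannon--Thurston map. Also $\Dist_{H_1}^{G_1}\ge\Dist_{H'}^{G'}$.

For the upper bound, choose an integer $C$ such that $\Dist_H^G(n)$ and $\Dist_{H'}^{G'}(n)$ are both at most $Cf(Cn)+Cn$ for $n\ge1$. The normal form of $h\in H_1$ is also its normal form in $G_1$. If its syllables have lengths $n_1,\dots,n_k$ in $G_1$, then $n=|h|_{G_1}$ is their sum, and superadditivity gives
\[
|h|_{H_1}\le\sum_{j=1}^k\bigl(Cf(Cn_j)+Cn_j\bigr)\le Cf(Cn)+Cn. \qedhere
\]
\end{proof}

For the last theorem we need three known facts.
\begin{enumerate}
\item[(a)] A non-elementary torsion-free hyperbolic group contains a malnormal quasiconvex free subgroup of each finite rank $\ge2$. See~\cite{Ka99} for rank two and~\cite{DR} in general.
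\item[(b)] A hyperbolic group $\Lambda$ is hyperbolic relative to any malnormal quasiconvex subgroup $P$~\cite[Theorem~7.11]{Bow}. If $P$ also embeds in a finitely generated group $A$, then $\Lambda*_PA$ is hyperbolic relative to $A$~\cite[Theorem~0.1(2)]{Dah}.
\item[(c)] If a finitely generated group $\Gamma$ is hyperbolic relative to $A$, then $A$ is undistorted in $\Gamma$. If $A$ is hyperbolic, then so is $\Gamma$. See~\cite[Lemma~5.4 and Corollary~2.41]{Os}.
\end{enumerate}

\begin{theoremC}
Let $\Lambda$ be a non-elementary torsion-free hyperbolic group. Let $f(n)=2^n$ or, more generally, let $f$ be as in Theorem~\ref{thm:B} with $H'$ free. Then $\Lambda$ embeds in a hyperbolic group $\Gamma$ so that $\Dist_\Lambda^\Gamma\simeq f$ and there is no Cannon--Thurston map $\partial\Lambda\to\partial\Gamma$.
\end{theoremC}

\begin{proof}
By the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, there is a pair $H_1\le G_1$ with an obstruction, with $H_1$ free, and with distortion $\simeq f$. Use (a) to identify $H_1$ with a malnormal quasiconvex subgroup of $\Lambda$, and put $\Gamma=\Lambda*_{H_1}G_1$. We generate $\Gamma$ by the union of finite generating sets of $\Lambda$ and $G_1$. By (b) and (c), $\Gamma$ is hyperbolic and $G_1$ is undistorted in it. Lemma~\ref{l:obstruction} shows that $\Lambda\le\Gamma$ has no Cannon--Thurston map. Since $H_1$ is undistorted in $\Lambda$, we also have $f\preceq\Dist_\Lambda^\Gamma$.

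It remains to bound the distortion from above. Let $w$ be a word of length $n$ representing $\lambda\in\Lambda$. Cut $w$ at every prefix which represents an element of $\Lambda$. This gives $w=w_1\cdots w_k$, and we claim that each $w_j$ is either a generator of $\Lambda$ (or the inverse of one) or a word representing an element of $H_1$.

Associate to $g\in\Gamma$ the edge $gH_1$ of the Bass--Serre tree, which joins $g\Lambda$ to $gG_1$. This edge contains the vertex $\Lambda$ exactly when $g\in\Lambda$, and consecutive prefixes of $w$ give edges with a common vertex. A factor $w_j$ of length one lies in $\Lambda$, so the claim holds for it. Let $w_j$ be a longer factor, running from the prefix $g\in\Lambda$ to the prefix $g'\in\Lambda$. The edges of the intermediate prefixes form a connected set which avoids the vertex $\Lambda$ and contains both $gG_1$ and $g'G_1$. These two vertices are neighbors of $\Lambda$ in a tree, so they coincide. Hence $g^{-1}g'\in G_1\cap\Lambda=H_1$, which proves the claim.

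Since $G_1$ is undistorted in $\Gamma$, a factor $w_j$ representing an element of $H_1$ has $G_1$-length at most a constant times $|w_j|$. So there is an integer $C$, independent of $w$, such that every $w_j$ has $\Lambda$-length at most $Cf(C|w_j|)+C|w_j|$. By superadditivity, $|\lambda|_\Lambda\le Cf(Cn)+Cn$.
\end{proof}

\end{document}
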